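\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}
\title{Nonunimodal Betti numbers of instanton moduli spaces
and quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the even Betti numbers of a nonsingular Nakajima quiver
variety need not form a unimodal sequence, and that the valleys can be
arbitrarily deep. For the moduli space of framed sheaves on the plane
of rank $r$ and charge $4$, unimodality fails exactly when $r=16$ or
$r\ge 18$. No other charge gives a failure for infinitely many ranks.
As a consequence, Kac polynomials of indivisible dimension vectors
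need not be unimodal.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The instanton moduli space $\M(r,n)$ parametrizes torsion free sheaves
on $\mathbf{P}^2$ of rank $r$ and charge $c_2=n$, trivialized along a
line. It is a nonsingular holomorphic symplectic variety of dimension
$2rn$, and a basic example of a Nakajima quiver variety
\cite{Nak,NY}.

The odd cohomology of a nonsingular quiver variety vanishes. The shape
of the remaining sequence of Betti numbers,
\begin{equation}\label{betti}
b_0,\ b_2,\ b_4,\ \dots\,,
\end{equation}
has been studied in \cite{HRV,Hen}. A sequence is {\em unimodal} if it
first weakly increases and then weakly decreases. For a nonsingular
projective variety, the unimodality of \eqref{betti} follows from the
hard Lefschetz theorem. Quiver varieties are not compact, and their
Betti numbers are usually not symmetric. Nevertheless, \eqref{betti}
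is unimodal in several large classes of examples, recalled in Section
\ref{s_earlier}. Is it unimodal for every nonsingular quiver variety?

We answer the question in the negative. For $\M(16,4)$,
\begin{equation}\label{example}
b_{68}=234\,,\qquad b_{70}=232\,,\qquad b_{72}=233\,.
\end{equation}
Theorem \ref{T1} places this example in a family. For the quiver with
one vertex and $g\ge1$ loops, with dimension vector $4$ and large
framing, the Betti numbers fall by exactly $g(g+1)$ and then rise
again. Theorem \ref{T2} decides unimodality for all instanton spaces
of charge at most $4$, and for every higher charge in large rank.

\subsection{Kac polynomials}

The Kac polynomial $A_\alpha(q)$ of a quiver counts absolutely
indecomposable representations of dimension $\alpha$ over
$\mathbb{F}_q$. For divisible $\alpha$, its coefficients can
oscillate. The quiver with one vertex and two loops has
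$$
A_2(q)=q^5+q^3\,.
$$
Hennecart \cite[Conjecture 5.3]{Hen} has conjectured unimodality with
the even and odd coefficients taken separately. Our examples show that
the separation cannot be dropped even when $\alpha$ is indivisible,
see Corollary \ref{kac}.

We do not decide the separated form of the conjecture. It holds for
the spaces $\M(r,4)$, see Section \ref{s_parity}. All of our examples
have loops, so the question for quivers without loops is also left
open.

\subsection{Relation to earlier work}\label{s_earlier}

Hausel and Rodriguez Villegas \cite{HRV} proved a Lefschetz
injectivity theorem which implies that \eqref{betti} weakly increases
in the first half of its range. Full unimodality is known for:
\begin{enumerate}
\item[(i)] cotangent bundles of partial flag varieties, by hard
Lefschetz,
\item[(ii)] toric quiver varieties, by the description of their Betti
numbers in \cite{HS} and the log-concavity theorem of Huh \cite{Huh},
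\item[(iii)] the Hilbert schemes $\M(1,n)$ for large $n$, by the
theorem of Szekeres \cite{Sz} on partitions with a given number of
parts.
\end{enumerate}

The closest precedent for our examples is due to Stanton \cite{St},
who found partitions with four parts whose ideals in Young's lattice
are not rank unimodal. As in his examples, we perturb a Gaussian
polynomial with lower index $4$ near its center. Here, the
perturbation is dictated by the generating functions of Hausel
\cite{H1,H2} and Nakajima-Yoshioka \cite{NY}. These formulas are the
only geometric input. The rest of the argument is elementary.

\section{The varieties $\M_g(r,n)$}

\subsection{Quiver description}

Let $g\ge 0$ and $r,n\ge1$. Consider the tuples
$$
A_1,B_1,\dots,A_g,B_g\in\End(\C^n)\,,\quad
I\in\Hom(\C^r,\C^n)\,,\quad J\in\Hom(\C^n,\C^r)
$$
which satisfy
$$
\sum_{s=1}^g\,[A_s,B_s]+IJ=0\,,
$$
and for which the image of $I$ generates $\C^n$ under the operators
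$A_s$ and $B_s$. The quotient by $GL(n)$ is the Nakajima variety
$\M_g(r,n)$ of the quiver with one vertex and $g$ loops. It is
nonsingular of dimension
$$
2(g-1)n^2+2rn\,.
$$
For $g=0$ and $r\ge n$, we obtain the cotangent bundle of a
Grassmannian. For $g=1$, the ADHM construction gives
$\M_1(r,n)=\M(r,n)$.

We write the Poincar\'e polynomial and its first differences as
$$
\sP_n(x)=\sum_{k} b_{2k}\big(\M_g(r,n)\big)\,x^k\,,\qquad
(1-x)\,\sP_n(x)=\sum_k d_k\,x^k\,.
$$
Unimodality fails if and only if $d_k<0<d_{k'}$ for some $k<k'$.

\subsection{Main theorems}

Let $e(j)$ be the number of partitions of $j\ge0$ into parts $2$ and
$3$,
\begin{equation}\label{edef}
e(j)=
\begin{cases}
\lfloor j/6\rfloor\,, & j\equiv 1 \mod 6\,,\\
\lfloor j/6\rfloor+1\,, & \text{otherwise}\,.
\end{cases}
\end{equation}

\begin{Theorem}\label{T1}
Let $g\ge1$ and $r>12g-8$, and set $k=2r+12g-9$. The Betti numbers of
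$\M_g(r,4)$ satisfy
\begin{align*}
b_{2k-2}-b_{2k}&=g(g+1)\,,\\
b_{2k+2}-b_{2k}&=e(r+6g-4)-g(g+2)\,.
\end{align*}
In particular, they are not unimodal for $r\ge 6(g^2+g+1)$.
\end{Theorem}

Both differences can be made arbitrarily large, by choosing first $g$
and then $r$.

\begin{Theorem}\label{T2}
The even Betti numbers of the instanton space $\M(r,n)$ are:
\begin{enumerate}
\item[(i)] unimodal for all $r$, if $n\le 3$,
\item[(ii)] unimodal precisely for $r\le 15$ and $r=17$, if $n=4$,
\item[(iii)] unimodal for all sufficiently large $r$, if $n\ge5$ is
fixed.
\end{enumerate}
\end{Theorem}

Let $Q_{g,r}$ be the quiver with two vertices, $g$ loops at the first
vertex, and $r$ arrows from the second vertex to the first.

\begin{Corollary}\label{kac}
For $g\ge1$ and $r\ge6(g^2+g+1)$, the coefficients of the Kac
polynomial $A_{(4,1)}(q)$ of $Q_{g,r}$ are not unimodal.
\end{Corollary}

\subsection{Generating functions}

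For a partition $\lambda$, let $\ell(\lambda)$ be the number of parts,
$m_j(\lambda)$ the number of parts equal to $j$, and $\lambda'$ the
conjugate partition. Let
$$
(x)_m=\prod_{i=1}^m(1-x^i)\,,\qquad
\phi_\lambda=\prod_j\,(x)_{m_j(\lambda)}\,,\qquad
\langle\lambda\rangle=\sum_j(\lambda'_j)^2\,.
$$
We abbreviate
$$
y=x^{g-1}\,,\qquad z=x^r\,,
$$
and define
$$
\sZ(w)=\sum_\lambda
\frac{y^{-\langle\lambda\rangle}\,w^{-\ell(\lambda)}}{\phi_\lambda}\,
t^{|\lambda|}\,.
$$
Hausel's formula \cite{H1,H2}, see also \cite{BSV} for quivers with
loops, reads
\begin{equation}\label{hausel}
\sum_{n\ge0}y^{-n^2}z^{-n}\,\sP_n(x)\,t^n=\frac{\sZ(z)}{\sZ(1)}\,,
\end{equation}
where $\sP_0=1$.

For $g=1$, there is also the product formula \cite{NY},
\begin{equation}\label{product}
\sum_{n\ge0}\sP_n(x)\,t^n=
\prod_{j\ge1}\,\prod_{i=1}^r\frac1{1-x^{rj-i}\,t^j}\,.
\end{equation}
In terms of the Gaussian polynomials
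$$
h_m=\frac{(1-x^r)(1-x^{r+1})\cdots(1-x^{r+m-1})}{(x)_m}\,,
$$
the $q$-binomial theorem turns \eqref{product} into
\begin{equation}\label{pieces}
\sP_n=\sum_{|\lambda|=n}T_\lambda\,,\qquad
T_\lambda=x^{r(n-\ell(\lambda))}\prod_j h_{m_j(\lambda)}\,.
\end{equation}

\subsection{The first example}

The numbers \eqref{example} can be read from \eqref{pieces} directly.
For $r=16$ and $n=4$, the contributions are recorded in the following
table:
\begin{center}
\begin{tabular}{l|ccc}
 & $x^{34}$ & $x^{35}$ & $x^{36}$\\
\hline
$h_4$ & 139 & 132 & 128\\
$x^{16}\,h_1h_2$ & 90 & 94 & 97\\
$x^{32}\,h_2$ & 2 & 2 & 3\\
$x^{32}\,h_1^2$ & 3 & 4 & 5\\
$x^{48}\,h_1$ & 0 & 0 & 0\\
\hline
$\sP_4$ & 234 & 232 & 233
\end{tabular}
\end{center}
Theorem \ref{T1} will be derived from \eqref{hausel}, so the table is
an independent check.

\section{Proof of Theorem \ref{T1}}

\subsection{Expansion in the framing}

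Let $g\ge1$. We will only need the coefficients of $\sP_4$ in degrees
less than $3r$, so we may calculate modulo $z^3$ in
$\mathbb{Z}[[x]]$.

\begin{Lemma}\label{expansion}
Modulo $z^3$,
\begin{multline*}
(1-x)\,\sP_4\equiv
\frac1{(1-x^2)(1-x^3)(1-x^4)}-\frac{x^3y^6z}{(x)_3}\\
+y^8z^2\left(\frac1{1-x^2}-\frac1{(1-x)(1-x^2)^2}\right)
+\frac{x^3y^{10}z^2}{(1-x)^2(1-x^2)}\,.
\end{multline*}
\end{Lemma}

\begin{proof}
Write $\sZ(1)^{-1}=\sum_j s_j\,t^j$. Then,
$$
s_0=1\,,\qquad s_1=-\frac{y^{-1}}{1-x}\,,\qquad
s_2=\frac{x\,y^{-2}}{(1-x)^2}-\frac{y^{-4}}{(x)_2}\,.
$$
By \eqref{hausel},
\begin{equation}\label{sum4}
\sP_4=\sum_{|\lambda|\le4}
\frac{y^{16-\langle\lambda\rangle}\,z^{4-\ell(\lambda)}}
{\phi_\lambda}\ s_{4-|\lambda|}\,.
\end{equation}
Since $\langle\lambda\rangle\le|\lambda|^2$, each $y^{j^2}s_j$ is a
power series in $x$. Moreover,
$$
\langle\lambda\rangle+(4-|\lambda|)^2\le16\,.
$$
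Hence, the terms of \eqref{sum4} with $\ell(\lambda)\le1$ are
divisible by $z^3$. The seven other terms are:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l}
$\lambda$ & $\langle\lambda\rangle$ & contribution to $\sP_4$\\
\hline
$(1,1,1,1)$ & 16 & $1/(x)_4$\\
$(2,1,1)$ & 10 & $y^6z/\big((1-x)(x)_2\big)$\\
$(1,1,1)$ & 9 & $-y^6z/\big((1-x)(x)_3\big)$\\
$(2,2)$ & 8 & $y^8z^2/(x)_2$\\
$(3,1)$ & 6 & $y^{10}z^2/(1-x)^2$\\
$(2,1)$ & 5 & $-y^{10}z^2/(1-x)^3$\\
$(1,1)$ & 4 & $xy^{10}z^2/\big((1-x)^2(x)_2\big)-y^8z^2/(x)_2^2$
\end{tabular}
\end{center}
The coefficients of $y^6z$ and of $y^{10}z^2$ sum to
$$
-\frac{x^3}{(1-x)(x)_3}\qquad\text{and}\qquad
\frac{x^3}{(1-x)^3(1-x^2)}
$$
respectively. Multiplication by $1-x$ yields the result.
\end{proof}

\subsection{First differences}

Let $p(j)$ be the number of partitions of $j$ into parts $1,2,3$, and
let $a(j)$ be the number of partitions of $j$ into parts $2,3,4$. Both
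vanish for $j<0$. For $j\ge0$,
$$
p(j)-p(j-1)=e(j)\,.
$$
In a partition counted by $a(2j)$, the parts $3$ occur an even number
of times. After joining them in pairs and halving, we obtain a
partition counted by $p(j)$. A partition counted by $a(2j+3)$ has one
additional part $3$. Hence,
\begin{equation}\label{halving}
a(2j)=a(2j+3)=p(j)\,.
\end{equation}

Define $u(j)$ and $v(j)$ by
\begin{align*}
\sum_j u(j)\,x^j&=\frac1{1-x^2}-\frac1{(1-x)(1-x^2)^2}\,,\\
\sum_j v(j)\,x^j&=\frac{x^3}{(1-x)^2(1-x^2)}\,.
\end{align*}
They vanish for $j<0$. For $i\ge0$,
\begin{align}
u(2i)&=1-\binom{i+2}2\,, & v(2i)&=i(i-1)\,,\label{uv}\\
u(2i+1)&=-\binom{i+2}2\,, & v(2i+1)&=i^2\,.\notag
\end{align}

Set $m=g-1$ and $R=r+6m$. By Lemma \ref{expansion}, for $j<3r$,
\begin{equation}\label{diff}
d_j=a(j)-p(j-R-3)+u(j-2r-8m)+v(j-2r-10m)\,.
\end{equation}

\subsection{The valley}

The index $k$ of Theorem \ref{T1} equals $2R+3$. The assumption
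$r>12g-8$ is equivalent to $k+1<3r$, so \eqref{diff} applies to both
$d_k$ and $d_{k+1}$.

For $j=2R+3$, the first two terms of \eqref{diff} cancel by
\eqref{halving}. What remains is independent of $r$,
\begin{align*}
d_k&=u(4m+3)+v(2m+3)\\
&=-(2m+3)(m+1)+(m+1)^2\\
&=-g(g+1)\,.
\end{align*}
For $j=2R+4$, the first two terms give $p(R+2)-p(R+1)$. We find
\begin{align*}
d_{k+1}&=e(R+2)+u(4m+4)+v(2m+4)\\
&=e(R+2)+1-(m+2)(2m+3)+(m+2)(m+1)\\
&=e(r+6g-4)-g(g+2)\,.
\end{align*}

By \eqref{edef}, $e(j)>N$ whenever $j\ge6N+2$. If $r\ge6(g^2+g+1)$,
then $r>12g-8$ and
$$
r+6g-4\ \ge\ 6g(g+2)+2\,.
$$
Therefore, $d_k<0<d_{k+1}$. \qed

\subsection{Binary quartics}

The cancellation has a classical meaning. Up to the center, the first
differences of the Gaussian polynomial $h_4$ count the covariants of a
binary quartic of degree $r-1$, by the Cayley-Sylvester formula. The
generators of the algebra of covariants have orders $0,0,4,4,6$, so no
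covariant has order $2$. The corresponding difference vanishes for
every $r$, while the adjacent differences grow linearly in $r$.

The Poincar\'e polynomial for $g=0$ thus has a flat step next to its
maximum. Theorem \ref{T1} shows that the loops move this step and turn
it into a descent.

\section{Instanton spaces and Kac polynomials}

In Sections \ref{s_ends}-\ref{s_parity}, we take $g=1$.

\subsection{The ends of the sequence}\label{s_ends}

Gaussian polynomials are symmetric and unimodal, and so are their
products, see \cite{Sta}. Each summand $T_\lambda$ of \eqref{pieces}
is therefore symmetric and unimodal with center
$$
c_\lambda=nr-\frac{\ell(\lambda)(r+1)}2\,.
$$
Its contribution to $d_k$ is nonnegative for $k\le c_\lambda+\frac12$
and nonpositive for $k\ge c_\lambda+\frac12$.

\begin{Lemma}\label{ends}
Let $n\ge3$. Then, $d_k\ge0$ for $k\le n(r-1)/2$, and $d_k\le0$ for
$k\ge(n-1)r$.
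\end{Lemma}

\begin{proof}
The smallest center is $n(r-1)/2$, which proves the first claim. If
$\ell(\lambda)\ge2$, then $c_\lambda\le(n-1)r-1$. The only remaining
summand,
$$
T_{(n)}=x^{(n-1)r}\,h_1\,,
$$
has a single positive difference, equal to $1$, at $k=(n-1)r$. It is
cancelled by the difference $-1$ of $T_{(n-1,1)}=x^{(n-2)r}h_1^2$ in
the same degree.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\subsubsection{Charge at most 3}

The polynomial $\sP_1=h_1$ is unimodal. For $\sP_2=h_2+x^rh_1$, we
have $d_k\ge0$ for $k<r$ and $d_k\le0$ for $k>r$. Unimodality follows,
whatever the sign of $d_r$.

For $\sP_3=h_3+x^rh_1^2+x^{2r}h_1$,
$$
(1-x)\,\sP_3\equiv\frac1{(1-x^2)(1-x^3)}
-\frac{x^r}{(1-x)(1-x^2)}+\frac{x^r}{1-x}\mod x^{2r}\,.
$$
Hence, $d_k=e(k)\ge0$ for $k<r$, and
$$
d_k=e(k)-\left\lfloor\frac{k-r}2\right\rfloor\,,\qquad r\le k<2r\,.
$$
By \eqref{edef}, $k-1\le6\,e(k)\le k+6$. For $r\le k<k'<2r$, we
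conclude
$$
d_{k'}-d_k\ \le\ \frac{k'-k+7}6-\frac{k'-k-1}2\ <\ 2\,.
$$
Since the differences are integers, $d_k<0<d_{k'}$ is impossible. The
range $k\ge2r$ is covered by Lemma \ref{ends}.

\subsubsection{Charge 4}\label{s_four}

By Lemma \ref{ends}, only the range $2r-1\le k<3r$ must be examined.
There, \eqref{diff} applies with $m=0$. First,
$$
d_{2r-1}=p(r-2)-p(r-4)\ge0\,.
$$
For $i\ge0$ and indices less than $3r$, equations \eqref{halving} and
\eqref{uv} give
\begin{align}
d_{2r+2i}&=p(r+i)-p(r+2i-3)+\frac{i^2-5i}2\,,\label{even}\\
d_{2r+2i+1}&=p(r+i-1)-p(r+2i-2)+\frac{i^2-3i-2}2\,.\label{odd}
\end{align}
The first five values, each valid for $j<r$, are:
\begin{center}
\begin{tabular}{c|l}
$j$ & $d_{2r+j}$\\
\hline
0 & $p(r)-p(r-3)$\\
1 & $e(r-1)-1$\\
2 & $e(r)+e(r+1)-2$\\
3 & $-2$\\
4 & $e(r+2)-3$
\end{tabular}
\end{center}

\begin{Lemma}\label{negative}
If $5\le j<r$, then $d_{2r+j}<0$.
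\end{Lemma}

\begin{proof}
We use the classical fact that $p(l)$ is the integer nearest to
$(l+3)^2/12$ for $l\ge0$. The error is less than $\frac12$.

If $j=2i+1$, then $i\ge2$ and $r\ge2i+2$. By \eqref{odd},
\begin{align*}
12\,d_{2r+j}&<-(i-1)(2r+3i+3)+12+6(i^2-3i-2)\\
&\le-i^2-18i+7\ <\ 0\,.
\end{align*}
If $j=2i$, then $i\ge3$ and $r\ge2i+1$. By \eqref{even},
\begin{align*}
12\,d_{2r+j}&<-(i-3)(2r+3i+3)+12+6(i^2-5i)\\
&\le-i^2-14i+27\ <\ 0\,.\qedhere
\end{align*}
\end{proof}

Recall that $e(l)\ge1$ for $l\ge2$. If $r\le4$, the table shows
$d_k\ge0$ for all $k\le3r-2$. Since $d_k\le0$ for $k\ge3r$, the
sequence is unimodal.

If $r\ge5$, we have determined every sign but one:
\begin{equation}\label{signs}
\begin{aligned}
d_k&\ge0\quad\text{for }k\le2r+2\,, &\qquad d_{2r+3}&=-2\,,\\
d_k&\le0\quad\text{for }k\ge2r+5\,, &\qquad d_{2r+4}&=e(r+2)-3\,.
\end{aligned}
\end{equation}
Unimodality fails if and only if $e(r+2)\ge4$. By \eqref{edef}, this
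occurs exactly for $r=16$ and $r\ge18$.

\subsubsection{Charge at least 5}

Fix $n\ge5$. After expanding the numerators of the Gaussian
polynomials in \eqref{pieces}, we obtain
$$
\sP_n=\sum_{j=0}^n x^{jr}F_j(x)\,,
$$
where the rational functions $F_j$ do not depend upon $r$ and have
poles only at roots of unity. The denominator $\phi_\lambda$ of
$T_\lambda$ vanishes to order $\ell(\lambda)$ at $x=1$, and to order
at most
\begin{equation}\label{poles}
\lfloor n/2\rfloor\le n-3
\end{equation}
at every other root of unity. Only $\lambda=(1^n)$ contributes to the
leading term of $F_j$ at $x=1$, which equals
$$
\frac{(-1)^j}{n!}\binom nj\frac1{(1-x)^n}\,.
$$

Let $\beta_n$ be the $n$-fold convolution of the indicator function of
$[0,1]$,
$$
\beta_n(\xi)=\frac1{(n-1)!}\sum_{j=0}^n(-1)^j\binom nj
\max(\xi-j,0)^{n-1}\,.
$$
For $s=1,2$, the pole of $(1-x)^sF_j$ at $x=1$ has order $n-s$. By
\eqref{poles}, all other poles have smaller order. Partial fractions
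then give
\begin{align}
d_k&=\frac{r^{n-2}}{n!}\Big(\beta_n'(k/r)+O(1/r)\Big)\,,
\label{first}\\
d_k-d_{k-1}&=\frac{r^{n-3}}{n!}\Big(\beta_n''(k/r)+O(1/r)\Big)\,,
\label{second}
\end{align}
uniformly for $0\le k\le nr$.

The function $\beta_n$ is symmetric about $n/2$ and satisfies
$$
\beta_n'(\xi)=\beta_{n-1}(\xi)-\beta_{n-1}(\xi-1)\,.
$$
By induction from the tent function $\beta_2$, the derivative
$\beta_n'$ is positive on $(0,n/2)$ and negative on $(n/2,n)$. Since
$\beta_{n-2}$ has a strict maximum at $\frac n2-1$,
$$
\beta_n''\left(\tfrac n2\right)=
\beta_{n-2}\left(\tfrac n2\right)
-2\beta_{n-2}\left(\tfrac n2-1\right)
+\beta_{n-2}\left(\tfrac n2-2\right)<0\,.
$$
Choose $0<\epsilon<1$ so that $\beta_n''<0$ on
$[\frac n2-\epsilon,\frac n2+\epsilon]$. For large $r$:
\begin{enumerate}
\item[$\bullet$] $d_k\ge0$ for $k/r\le\frac n2-\epsilon$, by Lemma
\ref{ends},
\item[$\bullet$] $d_k$ is decreasing for $|k/r-\frac n2|\le\epsilon$,
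by \eqref{second},
\item[$\bullet$] $d_k<0$ for $\frac n2+\epsilon\le k/r\le n-1$, by
\eqref{first},
\item[$\bullet$] $d_k\le0$ for $k/r\ge n-1$, by Lemma \ref{ends}.
\end{enumerate}
No negative difference precedes a positive one, which proves part
(iii) and finishes the proof of Theorem \ref{T2}. \qed

\medskip

The inequality \eqref{poles} fails for $n=4$. The pole at $x=-1$ then
contributes to the second differences in the same order as the pole at
$x=1$.

\subsection{Even and odd coefficients}\label{s_parity}

The subsequences $b_0,b_4,b_8,\dots$ and $b_2,b_6,b_{10},\dots$ of the
Betti numbers of $\M(r,4)$ are unimodal for every $r$. For $r\le4$,
the full sequence is unimodal. For $r\ge5$, the differences
$$
b_{2k}-b_{2k-4}=d_k+d_{k-1}
$$
are nonnegative for $k\le2r+2$ and nonpositive for $k\ge2r+6$ by
\eqref{signs}. If $r=5$, Theorem \ref{T2} again gives full
unimodality. If $r\ge6$, equation \eqref{odd} yields
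$$
d_{2r+5}+d_{2r+4}=\big(-e(r+2)-2\big)+\big(e(r+2)-3\big)=-5\,.
$$
Only one difference of each parity is left undetermined, and its sign
does not affect unimodality.

\subsection{Proof of Corollary \ref{kac}}

Let $x=q^{-1}$. Hua's formula \cite{Hua} for the quiver $Q_{g,r}$
reads
$$
\sum_{\lambda,\mu}
\frac{q^{(g-1)\langle\lambda\rangle-\langle\mu\rangle
+r\sum_j\lambda'_j\mu'_j}}{\phi_\lambda\,\phi_\mu}\
t^{|\lambda|}s^{|\mu|}
=\mathrm{Exp}\left(\sum_{(n,l)\ne(0,0)}
\frac{A_{(n,l)}(q)}{q-1}\ t^ns^l\right),
$$
where $\mathrm{Exp}$ is the plethystic exponential. Modulo $s^2$, the
left side equals
$$
\sZ(1)+\frac{s}{q-1}\,\sZ(z)\,.
$$
We divide the coefficient of $s$ on each side by the constant term,
and find
$$
\sum_{n\ge0}A_{(n,1)}(q)\,t^n=\frac{\sZ(z)}{\sZ(1)}\,.
$$
By \eqref{hausel},
$$
A_{(4,1)}(q)=q^{16(g-1)+4r}\ \sP_4(q^{-1})\,.
$$
The coefficients of $A_{(4,1)}$ are the even Betti numbers of
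$\M_g(r,4)$ in reverse order, so Theorem \ref{T1} applies. \qed

\end{document}
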